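\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof for fractional KP-I equations]{A short proof of low regularity well-posedness for dispersion-generalized KP-I equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the well-posedness theorems of Sanwal and Schippa for the KP-I equation with dispersion $D_x^\alpha\partial_x$ on $\R^2$. These are local well-posedness in $H^{s,0}$ for $2<\alpha\le\frac52$ and $s>5-2\alpha$, analytic local well-posedness for $\frac52<\alpha<4$ and $s>\frac54-\frac\alpha2$, and global well-posedness in $L^2$ for $\frac52<\alpha<4$. All three follow from one trilinear inequality, which rests on two elementary volume computations. No frequency dependent time localization is used.
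\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the fractional Kadomtsev--Petviashvili I equation
\begin{equation}\label{eq:KP}
\left\{\begin{array}{rl}
\partial_tu-D_x^\alpha\partial_xu-\partial_x^{-1}\partial_y^2u&=u\partial_xu,\qquad (t,x,y)\in\R^3,\\
u(0)&=\phi\in H^{s,0}(\R^2),
\end{array}\right.
\end{equation}
with $2<\alpha<4$. The operators $D_x^\alpha$ and $\partial_x^{-1}$ have symbols $|\xi|^\alpha$ and $(i\xi)^{-1}$. With $\jb\xi=1+|\xi|$, the anisotropic Sobolev spaces are given by
\[
\|\phi\|_{H^{s,0}}=\|\jb\xi^s\hat\phi(\xi,\eta)\|_{L^2(\R^2)},\qquad H^{\infty,0}=\bigcap_{s\ge0}H^{s,0}.
\]
Real-valued solutions formally conserve the mass $\int u^2\,dx\,dy$.

The endpoint $\alpha=2$ is the KP-I equation. Molinet--Saut--Tzvetkov \cite{MST} showed that it cannot be solved by iteration in these spaces. Ionescu--Kenig--Tataru \cite{IKT} solved it in the energy space by introducing short-time Fourier restriction spaces. Their method has since reached $H^{1,0}$ \cite{GPW} and $H^{s,0}$ with $s>\frac12$ \cite{Guo,KSS}. Sanwal and Schippa adapted it to $\alpha>2$ and obtained the following.

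\begin{theorem}[{\cite[Theorem 1.1]{SS}}]\label{thm:quasi}
If $2<\alpha\le\frac52$ and $s>5-2\alpha$, then \eqref{eq:KP} is locally well-posed for real-valued data in $H^{s,0}(\R^2)$.
\end{theorem}

For stronger dispersion they showed that iteration succeeds.

\begin{theorem}[{\cite[Theorem 1.3]{SS}}]\label{thm:semi}
If $\frac52<\alpha<4$ and $s>\frac54-\frac\alpha2$, then \eqref{eq:KP} is locally well-posed for complex-valued data in $H^{s,0}(\R^2)$, and the solution depends analytically on the data.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{SS}}]\label{cor:global}
If $\frac52<\alpha<4$ and $s\ge0$, then \eqref{eq:KP} is globally well-posed for real-valued data in $H^{s,0}(\R^2)$.
\end{corollary}

We give new proofs of these three statements for the full range of parameters. The two theorems are made precise in Theorems \ref{thm:quasiP} and \ref{thm:semiP}, which contain \cite[Theorems 5.1 and 6.1]{SS}. Kinoshita--Sanwal--Schippa \cite{KSS} later lowered both regularity thresholds by adding refined bilinear estimates to the scheme of \cite{SS}, and showed that iteration fails for $\alpha<\frac52$. We do not reprove these improvements. Nor do we treat the remaining results of \cite{SS}, on the failure of $C^2$ dependence and on global smooth solutions for $\frac{24}{11}<\alpha\le\frac52$.

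Everything is deduced from one inequality. Write $\lambda=(\tau,\xi,\eta)$, fix $0\le\theta\le1$, and put
\begin{equation}\label{eq:rho}
\omega(\xi,\eta)=|\xi|^\alpha\xi+\frac{\eta^2}{\xi},\qquad \sigma(\lambda)=\tau-\omega(\xi,\eta),\qquad \rho(\lambda)=1+\frac{|\sigma(\lambda)|}{\jb\xi^{\theta}}.
\end{equation}
Let $\xi_*=\max_j|\xi_j|$. We show that for some $b<\frac12$ and all $f_j\ge0$,
\begin{equation}\label{eq:key}
\int_{\lambda_1+\lambda_2+\lambda_3=0}\frac{\xi_*}{\jb{\xi_*}^{s}}\,f_1(\lambda_1)f_2(\lambda_2)f_3(\lambda_3)\lesssim\prod_{j=1}^3\|\rho^bf_j\|_{L^2},
\end{equation}
provided that
\begin{equation}\label{eq:cond}
s>\frac54-\frac\alpha2+\frac{3\theta}4 .
\end{equation}
For $\theta=0$, this is the condition of Theorem \ref{thm:semi}, and \eqref{eq:key} yields the usual bilinear estimate. For $\theta=s$, it is the condition $s>5-2\alpha$ of Theorem \ref{thm:quasi}. In that case \eqref{eq:key} controls the nonlinearity, the energy of a solution, and the energy of a difference of solutions, all on a fixed time interval. Sharp time cutoffs are harmless because $b<\frac12$. Commutator estimates reduce to pointwise bounds on symbols because \eqref{eq:key} holds for nonnegative functions.

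The proof of \eqref{eq:key} uses a bilinear and a trilinear dyadic bound. For resonant interactions both are in \cite[Section 4]{SS}, as is the idea of balancing one against the other. The trilinear bound for $\alpha=2$ is from \cite{IKT}. In \cite{SS} it is derived from the nonlinear Loomis--Whitney inequality of Kinoshita--Schippa \cite{KS} (see also \cite{BCW}), after a rescaling, several almost orthogonal decompositions, and the evaluation of a determinant. We keep only the Cauchy--Schwarz step of \cite[Theorem 4.3]{KS}. In the coordinates $(\xi,\eta/\xi)$, the required transversality can then be read off from the signs of four partial derivatives. We prove the bilinear bound with no resonance hypothesis, so that it also handles all nonresonant and low frequency interactions.

The idea of combining energy estimates with a Fourier restriction norm that loses derivatives, on a time interval independent of the frequency, is due to Molinet--Vento \cite{MV}. They used it for strongly nonresonant equations. For $\alpha=2$, Guo--Molinet \cite{GM} simplified \cite{IKT} by a related argument, which still subdivides time according to the frequency. Continuous dependence is obtained below with frequency weights, as in Koch--Tzvetkov \cite{KT}.

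Compared with \cite{SS,KSS}, we need no short-time spaces, no separate $L^4$ Strichartz estimate, no abstract Loomis--Whitney theorem, no existence theory for smooth data, and no Bona--Smith argument. The proof of Theorem \ref{thm:quasi} is self-contained. For Theorem \ref{thm:semi} and Corollary \ref{cor:global} we quote only the standard linear facts in Lemma \ref{lem:Xsb}.

\subsubsection*{Organization}
Section \ref{sec:not} fixes notation and contains two linear lemmas. Inequality \eqref{eq:key} is proved in Section \ref{sec:tri}. Theorem \ref{thm:quasi} is proved in Section \ref{sec:quasi}, and Theorem \ref{thm:semi} and Corollary \ref{cor:global} in Section \ref{sec:semi}.

\section{Notation and function spaces}\label{sec:not}

Implicit constants may depend on $\alpha$ and on fixed exponents such as $s$, $\theta$, $b$. Time intervals $I$ are compact, and $u_I=\mathbf 1_I(t)u$.

\subsection{Fourier transform}
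We write $\zeta=(\xi,\eta)$ and $\lambda=(\tau,\zeta)$. The unitary Fourier transforms in $(x,y)$ and in $(t,x,y)$ are denoted by $\hat u$ and $\tilde u$. The multiplier with symbol $m(\xi)$ is $m(D)$. We put $J^s=\jb D^s$ and $\Pi_K=\mathbf 1_{[-K,K]}(D)$, with $\Pi_\infty$ the identity. The operator $\cL=D_x^\alpha\partial_x+\partial_x^{-1}\partial_y^2$ has symbol $i\omega$. Since $\omega$ is odd, $U(t)=e^{t\cL}$ preserves real-valued functions.

We set $(u\,|\,v)=\int\tilde u\,\overline{\tilde v}\,d\lambda$ whenever the integral converges absolutely. The hyperplane $\Gamma=\{\lambda_1+\lambda_2+\lambda_3=0\}$ carries the measure $d\lambda_1d\lambda_2$, and in integrals over $\Gamma$ the $j$-th function is evaluated at $\lambda_j$. For real $u,v,w\in C(I;L^2)$ we have, with an absolute constant $c_0$,
\begin{equation}\label{eq:pair}
(\partial_x(u_Iv_I)\,|\,w_I)=c_0\int_\Gamma\xi_3\,\tilde u_I\,\tilde v_I\,\tilde w_I ,
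\end{equation}
if the right-hand side converges absolutely.

\subsection{Function spaces}
Recall $\sigma$ and $\rho$ from \eqref{eq:rho}. We use the norms
\[
\|u\|_{X^{s,b}}=\|\jb\xi^s\jb\sigma^b\tilde u\|_{L^2},\qquad \|u\|_{Z^b}=\|\rho^b\tilde u\|_{L^2}.
\]
The first is Bourgain's \cite{Bou}. The second depends on $\theta$. It equals the $X^{0,b}$ norm if $\theta=0$, and for $b\ge0$ it is equivalent to the norm of $X^{0,0}\cap X^{-\theta b,b}$.

\subsection{Linear estimates}
If $u,v\in C(I;L^2)$, then $\widehat{uv}$ is bounded and continuous in $(t,\zeta)$. Let $F$ be a function such as $m(D)\partial_x(uv)$, so that $\hat F(t,\zeta)$ is continuous in $t$. We say that $w\in C(I;L^2)$ solves $(\partial_t-\cL)w=F$ if Duhamel's formula holds for $\hat w$. Thus $\partial_t\hat w=i\omega\hat w+\hat F$ for almost every $\zeta$.

\begin{lemma}\label{lem:lin}
Let $0<b<\beta<\frac12$ and $\delta=\frac12(1-b/\beta)$. Suppose that $w$ solves $(\partial_t-\cL)w=F$ on $I=[t_0,t_1]$, where $|I|\le1$. Then
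\begin{equation}\label{eq:lin}
\|w_I\|_{Z^b}\lesssim|I|^\delta\Big(\sup_I\|w(t)\|_{L^2}+\|J^{-\theta}F_I\|_{Z^{\beta-1}}\Big).
\end{equation}
If $(F_I\,|\,w_I)$ converges absolutely, then
\begin{equation}\label{eq:energy}
\|w(t_1)\|_{L^2}^2=\|w(t_0)\|_{L^2}^2+2\operatorname{Re}\,(F_I\,|\,w_I).
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts in $t$ gives
\[
|\sigma\tilde w_I|\le|\tilde F_I|+|\hat w(t_0)|+|\hat w(t_1)|.
\]
We have $\rho^\beta\le1+\jb\xi^{-\theta}\rho^{\beta-1}|\sigma|$. Since $\rho\ge\jb\xi^{-\theta}\jb\sigma$, we also have
\begin{equation}\label{eq:weight}
\jb\xi^{-\theta}\rho^{\beta-1}\le\jb\sigma^{\beta-1},
\end{equation}
and the right-hand side is square integrable in $\tau$. Hence $\|w_I\|_{Z^\beta}$ is bounded by a constant times the bracket in \eqref{eq:lin}. Now \eqref{eq:lin} follows from H\"older's inequality and $\|w_I\|_{Z^0}\le|I|^{1/2}\sup_I\|w(t)\|_{L^2}$.

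For \eqref{eq:energy}, integrate $\partial_t|\hat w|^2=2\operatorname{Re}\hat F\overline{\hat w}$ over $I$, use Parseval's identity in $t$, and integrate in $\zeta$.
\end{proof}

The next bound loses derivatives. It serves only to solve a truncated equation and to show that certain norms are finite. Like the low frequency estimate in \cite[Section 2.3]{SS}, it comes from freezing $\xi$ and using Schr\"odinger dispersion in $y$.

\begin{lemma}\label{lem:crude}
Let $k\ge0$, $u,v\in C(I;H^{k,0})$, and $F=\partial_x(uv)$. For all $\mu\in\R$ and $\xi\ne0$,
\[
\|\tilde F_I(\mu+\omega(\xi,\eta),\xi,\eta)\|_{L^2_\eta}\lesssim|I|^{\frac34}\jb\xi^{\frac54-k}\sup_I\|u(t)\|_{H^{k,0}}\sup_I\|v(t)\|_{H^{k,0}}.
\]
\end{lemma}

\begin{proof}
Normalize the suprema to be $1$, and let $g(t,y)=\mathcal F_x(uv)(t,\xi,y)$. The Cauchy--Schwarz inequality and $\jb\xi\le\jb{\xi_1}\jb{\xi-\xi_1}$ give $\|g(t)\|_{L^1_y}\lesssim\jb\xi^{-k}$. For $\varepsilon>0$, the inverse Fourier transform of $e^{-\varepsilon\eta^2-it\eta^2/\xi}$ is bounded by $C|\xi/t|^{1/2}$. Expanding the square, we find
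\[
\int e^{-\varepsilon\eta^2}\Big|\int_Ie^{-it(\mu+\omega)}\mathcal F_yg(t,\eta)\,dt\Big|^2d\eta\lesssim\jb\xi^{-2k}\iint_{I\times I}\frac{|\xi|^{1/2}\,dt\,dt'}{|t-t'|^{1/2}}\lesssim|I|^{\frac32}\jb\xi^{\frac12-2k}.
\]
Let $\varepsilon\to0$, take square roots, and multiply by $|\xi|$.
\end{proof}

To feed this into \eqref{eq:lin}, note that \eqref{eq:weight} implies
\begin{equation}\label{eq:sup}
\|J^{-\theta}G\|_{Z^{\beta-1}}\lesssim\sup_{\mu\in\R}\|\tilde G(\mu+\omega(\zeta),\zeta)\|_{L^2_\zeta}.
\end{equation}

\section{Resonance, transversality, and the trilinear estimate}\label{sec:tri}

It will suffice to consider positive frequencies. For $N\in2^{\Z}$ and $L>0$, let
\[
D_{N,L}=\{\lambda:N\le\xi<2N,\ |\sigma(\lambda)|\le L\}.
\]
We write $p=\eta/\xi$, and likewise $p'$ and $p_j$. For $0<\xi'<\xi$, the resonance function is
\begin{equation}\label{eq:Omega}
\Omega(\zeta,\zeta')=\omega(\zeta)-\omega(\zeta')-\omega(\zeta-\zeta')=h(\xi,\xi')-\frac{\xi\xi'}{\xi-\xi'}(p-p')^2,
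\end{equation}
where $h(\xi,z)=\xi^{\alpha+1}-z^{\alpha+1}-(\xi-z)^{\alpha+1}$. It satisfies
\begin{equation}\label{eq:sigma}
\sigma(\lambda-\lambda')+\sigma(\lambda')-\sigma(\lambda)=\Omega(\zeta,\zeta').
\end{equation}

\subsection{Bilinear Strichartz estimate}
Bounds of the following kind are familiar from the KP-II equation \cite{Had,HHK}.

\begin{lemma}\label{lem:bil}
Let $N_2\le N_1$, and let $f_j\in L^2$ be supported in $D_{N_j,L_j}$. Then
\begin{equation}\label{eq:bil}
\|f_1*f_2\|_{L^2}\lesssim N_1^{-\frac\alpha4}N_2^{\frac12}(L_1L_2)^{\frac12}\|f_1\|_{L^2}\|f_2\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, it suffices to show that
\[
E=\{\lambda_2\in D_{N_2,L_2}:\lambda-\lambda_2\in D_{N_1,L_1}\}
\]
has measure $\lesssim L_1L_2N_2N_1^{-\alpha/2}$ for each $\lambda$. We may assume that $\xi\ge N_1$.

For fixed $\zeta_2$, the variable $\tau_2$ lies in a set of length at most $2\min(L_1,L_2)$. By \eqref{eq:sigma}, this set is empty unless $c=\Omega(\zeta,\zeta_2)$ lies in a fixed interval of length $4\max(L_1,L_2)$. Write $z=\xi_2$ and $h(z)=h(\xi,z)$. By \eqref{eq:Omega}, the map $\eta_2\mapsto c$ is two-to-one, with
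\[
\Big|\frac{d\eta_2}{dc}\Big|=\frac12\Big(\frac{z(\xi-z)}{\xi}\Big)^{\frac12}(h(z)-c)^{-\frac12}.
\]
This expression is invariant under $z\mapsto\xi-z$. With $\ell=\min(2N_2,\xi/2)$, we therefore have
\[
|E|\lesssim L_1L_2\,\ell^{\frac12}\sup_c\int_{\{0<z<\ell,\ h(z)>c\}}(h(z)-c)^{-\frac12}\,dz.
\]
For $0<z<\ell$,
\[
h'(z)=(\alpha+1)\big((\xi-z)^\alpha-z^\alpha\big)\gtrsim\xi^{\alpha-1}(\xi-2z)\ge\xi^\alpha\ell^{-1}(\ell-z).
\]
So the domain of integration, if not empty, is an interval $(z_0,\ell)$, on which
\[
h(z)-c\ge h(z)-h(z_0)\gtrsim\xi^\alpha\ell^{-1}(z-z_0)(\ell-z).
\]
Since $\int_{z_0}^\ell((z-z_0)(\ell-z))^{-1/2}dz=\pi$, we obtain $|E|\lesssim L_1L_2\,\ell\,\xi^{-\alpha/2}$.
\end{proof}

\subsection{A Loomis--Whitney type estimate}

\begin{lemma}\label{lem:LW}
Let $N_2=M\le N=N_1$ and $N_3\in\{N,2N\}$. Let $f_j\ge0$ be supported in $D_{N_j,L_j}$, with $\|f_j\|_{L^2}=1$, and put $\cI=\int(f_1*f_2)f_3\,d\lambda$. Then
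\begin{align}
\cI&\lesssim N^{\frac12-\frac\alpha4}(L_1L_2L_3)^{\frac12}L_{\max}^{-\frac12},\qquad L_{\max}=\max_jL_j,\label{eq:high}\\
\cI&\lesssim N^{\frac12-\frac{3\alpha}4}M^{-\frac12}(L_1L_2L_3)^{\frac12}.\label{eq:LW}
\end{align}
\end{lemma}

\begin{proof}
Let $u_j$ be the inverse Fourier transform of $f_j$. Then $\cI\lesssim\int|u_1u_2u_3|$. Put the factor with the largest $L_j$ in $L^2$, and apply \eqref{eq:bil} to the product of the other two. This proves \eqref{eq:high}, and it proves \eqref{eq:LW} if $L_{\max}\ge N^\alpha M/6$. From now on, let $L_{\max}<N^\alpha M/6$.

Suppose that $\lambda_1\in D_{N_1,L_1}$, $\lambda_2\in D_{N_2,L_2}$, and $\lambda=\lambda_1+\lambda_2\in D_{N_3,L_3}$. Then
\[
h(\xi,\xi_2)\ge\xi_2(\xi^\alpha-\xi_2^\alpha)\ge\xi_2\xi_1^\alpha,\qquad|\Omega(\zeta,\zeta_2)|\le3L_{\max}\le\tfrac12\xi_2\xi_1^\alpha.
\]
Hence \eqref{eq:Omega} gives $(p-p_2)^2\ge\xi_1^{\alpha+1}/(2\xi)\ge N^\alpha/8$. Moreover, $p$ is a strict convex combination of $p_1$ and $p_2$. By the symmetry $\eta\mapsto-\eta$, it suffices to estimate the contribution of the set $W$ of such pairs $(\lambda_1,\lambda_2)$ for which
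\begin{equation}\label{eq:order}
p_1<p\le p_2-\tfrac13N^{\frac\alpha2}.
\end{equation}
This contribution is at most $\|g\|_{L^2}$, where
\[
g(\lambda)=\int\mathbf 1_W(\lambda_1,\lambda-\lambda_1)f_1(\lambda_1)f_2(\lambda-\lambda_1)\,d\lambda_1.
\]
By the Cauchy--Schwarz inequality,
\[
g(\lambda)^2\le\int\mathbf 1_W(\lambda_1,\lambda-\lambda_1)f_1(\lambda_1)^2d\lambda_1\int\mathbf 1_W(\lambda-\lambda_2,\lambda_2)f_2(\lambda_2)^2d\lambda_2 .
\]
Integrating in $\lambda$, we get $\|g\|_{L^2}^2\le\sup_{\lambda_1,\lambda_2}|E|$, where
\[
E=\{\lambda:(\lambda_1,\lambda-\lambda_1)\in W,\ (\lambda-\lambda_2,\lambda_2)\in W\}.
\]

Fix $\lambda_1$ and $\lambda_2$. On $E$ we use the coordinates $(\sigma,\xi,p)$, in which $d\lambda=\xi\,d\sigma\,d\xi\,dp$. Every point of $E$ satisfies \eqref{eq:order}, so $(\xi,p)$ lies in the half-strip
\[
S=\{\xi>\max(\xi_1,\xi_2),\ p_1<p<p_2\}.
\]
Let $\Phi_j(\xi,p)=\Omega(\zeta,\zeta_j)$ for $j=1,2$. By \eqref{eq:Omega},
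\begin{align*}
\partial_\xi\Phi_j&=(\alpha+1)\big(\xi^\alpha-(\xi-\xi_j)^\alpha\big)+\frac{\xi_j^2(p-p_j)^2}{(\xi-\xi_j)^2}\ge\xi_j^\alpha,\\
\partial_p\Phi_j&=\frac{2\xi\xi_j}{\xi-\xi_j}(p_j-p).
\end{align*}
Thus on $S$, both $\Phi_1$ and $\Phi_2$ increase with $\xi$, while $\partial_p\Phi_1<0<\partial_p\Phi_2$. Along any segment in $S$, one of the two is strictly monotone: $\Phi_2$ if $\xi$ and $p$ move in the same direction, and $\Phi_1$ otherwise. So $(\Phi_1,\Phi_2)$ is injective on $S$. By \eqref{eq:order}, its Jacobian at points of $E$ satisfies
\[
\partial_\xi\Phi_1\,\partial_p\Phi_2-\partial_p\Phi_1\,\partial_\xi\Phi_2\ge\partial_\xi\Phi_1\,\partial_p\Phi_2\gtrsim N^\alpha\cdot MN^{\frac\alpha2}.
\]
For fixed $\sigma\in[-L_3,L_3]$, identity \eqref{eq:sigma} confines $\Phi_1$ and $\Phi_2$ to intervals of lengths $2L_2$ and $2L_1$. As $\xi<4N$, we conclude that $|E|\lesssim N^{1-3\alpha/2}M^{-1}L_1L_2L_3$. This is \eqref{eq:LW}.
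\end{proof}

\subsection{Summation}

\begin{proposition}\label{prop:key}
Let $2<\alpha<4$ and $0\le\theta\le1$, and assume \eqref{eq:cond}. Then there is $b\in(0,\frac12)$ such that \eqref{eq:key} holds for all measurable $f_j\ge0$.
\end{proposition}

\begin{proof}
The inequality is invariant under permutations of the indices and under reflecting all $\lambda_j$. So we may restrict the integral to $0<\xi_2\le\xi_1$. After reflecting $f_3$, it is an integral over $\lambda_3=\lambda_1+\lambda_2$, with $\xi_*=\xi_3$.

Split $f_j$ into pieces on which $N_j\le\xi<2N_j$ and $Q_j\le\rho<2Q_j$, where $N_j\in2^\Z$ and $Q_j\in2^{\N_0}$. Only the triples with $N_2=M\le N=N_1$ and $N_3\in\{N,2N\}$ contribute. Each piece is supported in $D_{N_j,L_j}$ with $L_j=4\jb{N_j}^\theta Q_j$, and has $L^2$ norm at most $Q_j^{-b}\|\rho^bf_j\|_{L^2}$. Let $Q=Q_1Q_2Q_3$, and let $\cI$ be the integral of Lemma \ref{lem:LW} for the normalized pieces. It suffices to show that
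\begin{equation}\label{eq:sum}
\sum_{M\le N}\ \sum_{N_3,Q_1,Q_2,Q_3}N\jb N^{-s}Q^{-b}\,\cI\lesssim1.
\end{equation}
From \eqref{eq:LW}, \eqref{eq:bil}, and \eqref{eq:high} with $L_{\max}\ge(L_1L_2L_3)^{1/3}$, we get
\begin{align}
\cI&\lesssim N^{\frac12-\frac{3\alpha}4}M^{-\frac12}\jb N^\theta\jb M^{\frac\theta2}Q^{\frac12},\label{eq:A}\\
\cI&\lesssim N^{-\frac\alpha4}M^{\frac12}\jb N^{\frac\theta2}\jb M^{\frac\theta2}Q^{\frac12},\label{eq:B}\\
\cI&\lesssim N^{\frac12-\frac\alpha4}\jb N^\theta Q^{\frac13}.\label{eq:C}
\end{align}
The geometric mean of \eqref{eq:B} and \eqref{eq:C} gives
\begin{equation}\label{eq:D}
\cI\lesssim N^{\frac12-\frac\alpha4}\jb N^\theta(M/N)^{\frac14}Q^{\frac5{12}}.
\end{equation}
Since $\frac32-\frac\alpha4>0$, this settles the terms with $N\le1$ for any $b>\frac5{12}$.

Now let $N>1$ and $\gamma=\frac14-\frac\alpha2+\frac{3\theta}4$, so that \eqref{eq:cond} reads $s>1+\gamma$. Then
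\begin{equation}\label{eq:E}
\cI\lesssim N^\gamma Q^{\frac12}.
\end{equation}
For $M\le1$, this is the geometric mean of \eqref{eq:A} and \eqref{eq:B}. For $M>1$, it follows from \eqref{eq:A}, because $\theta\le1$ and $\frac12-\frac{3\alpha}4+\theta-\gamma=\frac14(1+\theta-\alpha)<0$. The power of $N$ in \eqref{eq:D} is at most $1$. Combining \eqref{eq:E} and \eqref{eq:D} with exponents $1-\varepsilon$ and $\varepsilon$, we obtain
\[
\cI\lesssim N^{\gamma+\varepsilon(1-\gamma)}(M/N)^{\frac\varepsilon4}Q^{\frac12-\frac\varepsilon{12}}.
\]
Choose $\varepsilon\in(0,1)$ with $1+\gamma+\varepsilon(1-\gamma)<s$, and then $b\in(\frac12-\frac\varepsilon{12},\frac12)$. All the series in \eqref{eq:sum} are now convergent geometric series.
\end{proof}

\section{Quasilinear well-posedness}\label{sec:quasi}

Throughout this section, $2<\alpha\le\frac52$ and $s>5-2\alpha$, and all solutions are real-valued. Fix $\theta$ with
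\[
5-2\alpha<\theta<\min(s,1).
\]
Then \eqref{eq:cond} holds with $\theta$ in place of $s$. Let $b$ be the corresponding exponent from Proposition \ref{prop:key}, and fix $\beta$ and $\delta$ as in Lemma \ref{lem:lin}. Define
\[
\|u\|_{Z(I)}=\sup_{I'\subset I}\|u_{I'}\|_{Z^b},
\]
where $I'$ runs over subintervals. This quantity increases with $I$, and it is subadditive when $I$ is split into subintervals. We prove the following form of Theorem \ref{thm:quasi}.

\begin{theorem}\label{thm:quasiP}
There is $c\in(0,1]$ with the following property. Let $B>0$ and $T=c(1+B)^{-1/\delta}$, and let $\phi$ be real-valued with $\|\phi\|_{H^{s,0}}\le B$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:KP} has exactly one solution $u\in C([-T,T];H^{s,0})$ such that $\|J^su\|_{Z([-T,T])}<\infty$.
\item[(ii)] If $s'\ge s$ and $\phi\in H^{s',0}$, then $\sup_{|t|\le T}\|u(t)\|_{H^{s',0}}\le C_{s'}\|\phi\|_{H^{s',0}}$. On such data, $\phi\mapsto u$ is a continuous map from $H^{s',0}$ to $C([-T,T];H^{s',0})$.
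\item[(iii)] If $\phi\in H^{\infty,0}$, then $u$ is the only solution in $C([-T,T];H^{\infty,0})$.
\end{enumerate}
\end{theorem}

By the symmetry $(t,x)\mapsto(-t,-x)$, it is enough to work on $[0,T]$. Since $z\jb z^{-\theta}$ increases for $z\ge0$, Proposition \ref{prop:key} gives
\begin{equation}\label{eq:tri}
\int_\Gamma|\xi_3|\,|\tilde u_1\tilde u_2\tilde u_3|\lesssim\|u_1\|_{Z^b}\|u_2\|_{Z^b}\|J^\theta u_3\|_{Z^b}.
\end{equation}
The dual form of this inequality is
\begin{equation}\label{eq:dual}
\big\|\rho^{-b}\jb\xi^{-\theta}\xi\,(|\tilde u_1|*|\tilde u_2|)\big\|_{L^2}\lesssim\|u_1\|_{Z^b}\|u_2\|_{Z^b}.
\end{equation}

\subsection{Energy estimates}
One lemma of Gronwall type serves both for solutions and for their differences.

\begin{lemma}\label{lem:gron}
Let $0<T\le1$, $A>0$, and $\varepsilon\ge0$. Suppose that $w$ solves $(\partial_t-\cL)w=F$ on $[0,T]$, with $\|w\|_{Z([0,T])}<\infty$, and that for all intervals $I\subset[0,T]$,
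\begin{equation}\label{eq:hyp}
\|J^{-\theta}F_I\|_{Z^{-b}}\le A(\|w\|_{Z(I)}+\varepsilon),\qquad|(F_I\,|\,w_I)|\le A(\|w\|_{Z(I)}+\varepsilon)^2,
\end{equation}
the pairing being absolutely convergent. Then
\[
\sup_{[0,T]}\|w(t)\|_{L^2}+T^{-\delta}\|w\|_{Z([0,T])}\le C(A)\big(\|w(0)\|_{L^2}+\varepsilon\big).
\]
\end{lemma}

\begin{proof}
For $I=[t_0,t_1]$, let $H=\sup_I\|w(t)\|_{L^2}$ and $Y=\|w\|_{Z(I)}$. We apply Lemma \ref{lem:lin} on the subintervals of $I$. Since $\beta-1<-b$, this gives
\[
Y\le C|I|^\delta\big(H+A(Y+\varepsilon)\big),\qquad H\le\|w(t_0)\|_{L^2}+\sqrt{2A}\,(Y+\varepsilon).
\]
If $|I|$ is small in terms of $A$, the first inequality gives $Y\le2C|I|^\delta(H+A\varepsilon)$. The second then gives $H\le2\|w(t_0)\|_{L^2}+C(A)\varepsilon$. Split $[0,T]$ into a number of such intervals that depends only on $A$, and iterate.
\end{proof}

\subsubsection{The truncated equation}
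For $1\le K\le\infty$, consider
\begin{equation}\label{eq:EK}
(\partial_t-\cL)u=\tfrac12\Pi_K\partial_x(u^2),\qquad u(0)=\Pi_K\phi.\tag{$E_K$}
\end{equation}
Its solutions satisfy $u=\Pi_Ku$, and $(E_\infty)$ is \eqref{eq:KP}. We estimate them with the weights
\[
m(\xi)=m_{s',R}(\xi)=\jb\xi^{s'}\min(1,\jb\xi/R),\qquad s'\ge0,\quad R\ge1.
\]
These are even and nondecreasing in $|\xi|$, and $m_{s',1}=\jb\xi^{s'}$. They satisfy $|\xi m'(\xi)|\le(s'+1)m(\xi)$, and hence $m(2\xi)\le2^{s'+1}m(\xi)$.

\begin{proposition}\label{prop:apriori}
If $c$ is small enough, then for $\phi$ and $T$ as in Theorem \ref{thm:quasiP} and every $K<\infty$, problem \eqref{eq:EK} has a solution $u\in C([0,T];L^2)$. It satisfies
\begin{equation}\label{eq:apriori}
\sup_{[0,T]}\|m(D)u(t)\|_{L^2}+\|m(D)u\|_{Z([0,T])}\le C_{s'}\|m(D)\phi\|_{L^2}
\end{equation}
for all $m=m_{s',R}$, with $C_{s'}$ independent of $K$ and $R$.
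\end{proposition}

\begin{proof}
Lemma \ref{lem:crude} with $k=\mu=0$ gives
\[
\Big\|\int_IU(-t)\Pi_K\partial_x(uv)\,dt\Big\|_{L^2}\le C(K)|I|^{\frac34}\sup_I\|u(t)\|_{L^2}\sup_I\|v(t)\|_{L^2}.
\]
So the contraction principle yields a real solution $u\in C([0,T^*);L^2)$, where either $T^*=\infty$ or $\|u(t)\|_{L^2}$ is unbounded as $t\to T^*$.

Let $0<t\le T$ and $t<T^*$. By \eqref{eq:lin}, \eqref{eq:sup}, and Lemma \ref{lem:crude}, we have $\|m(D)u\|_{Z(I)}\le C'|I|^\delta$ for $I\subset[0,t]$, with a constant $C'$ that depends on $K$, $m$, $u$, and $t$. In particular,
\[
Y(t)=\|J^\theta u\|_{Z([0,t])}
\]
is finite and continuous, and $Y(0)=0$.

Suppose that $Y(t)\le1$. We check \eqref{eq:hyp} on $[0,t]$ for $w=m(D)u$ and $F=\frac12m(D)\Pi_K\partial_x(u^2)$, with $\varepsilon=0$ and $A=A(s')$. The first bound follows from \eqref{eq:dual} and $m(\xi_1+\xi_2)\lesssim m(\xi_1)+m(\xi_2)$. For the second, put $q(\xi)=\xi m(\xi)^2$. By \eqref{eq:pair} and symmetrization,
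\begin{equation}\label{eq:sym}
(F_I\,|\,w_I)=\frac{c_0}6\int_\Gamma\big(q(\xi_1)+q(\xi_2)+q(\xi_3)\big)\,\tilde u_I\,\tilde u_I\,\tilde u_I .
\end{equation}
Each term converges absolutely by \eqref{eq:tri}, because $|\xi_j|\le K$. We may assume that $|\xi_3|\le|\xi_2|\le|\xi_1|$, so that $|\xi_1|\le2|\xi_2|$. Since $q$ is odd and $|q'|\lesssim m^2$,
\[
|q(\xi_1)+q(\xi_2)+q(\xi_3)|\le|q(\xi_1)-q(\xi_1+\xi_3)|+|q(\xi_3)|\lesssim|\xi_3|\,m(\xi_1)m(\xi_2).
\]
Thus \eqref{eq:tri} gives $|(F_I\,|\,w_I)|\lesssim\|w\|_{Z(I)}^2Y(t)$, as required. By Lemma \ref{lem:gron},
\begin{equation}\label{eq:boot}
\sup_{[0,t]}\|m(D)u\|_{L^2}+t^{-\delta}\|m(D)u\|_{Z([0,t])}\le C_{s'}\|m(D)\phi\|_{L^2}.
\end{equation}

For $m=\jb\xi^\theta$, this shows that $Y(t)\le1$ implies $Y(t)\le C_\theta T^\delta B\le C_\theta c^\delta$. Choose $c$ with $C_\theta c^\delta\le\frac12$. By continuity, $Y(t)\le1$ for all the times under consideration. So \eqref{eq:boot} holds for these times. It bounds $\|u(t)\|_{L^2}$, whence $T^*>T$, and \eqref{eq:apriori} follows.
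\end{proof}

\subsubsection{The difference equation}

\begin{proposition}\label{prop:diff}
Let $0<T\le1$ and $1\le K\le K'\le\infty$. Let $u$ and $u'$ solve \eqref{eq:EK} and $(E_{K'})$ on $[0,T]$, with data $\phi$ and $\phi'$. Suppose that
\[
\sup_{[0,T]}\|u(t)\|_{H^{s,0}}+\|J^su\|_{Z([0,T])}\le A,
\]
and that the same holds for $u'$. Then
\begin{equation}\label{eq:diff}
\sup_{[0,T]}\|u(t)-u'(t)\|_{L^2}\le C(A)\big(\|\phi-\phi'\|_{L^2}+K^{\theta-s}\big),
\end{equation}
where $K^{\theta-s}=0$ if $K=\infty$.
\end{proposition}

\begin{proof}
Let $v=\frac12(u+u')$, and write $u'-u=w+r$ with $w=\Pi_Ku'-u$ and $r=(1-\Pi_K)u'$. With $\varepsilon=AK^{\theta-s}$, we have
\[
\sup_{[0,T]}\|r(t)\|_{L^2}\le\varepsilon,\qquad\|J^\theta r\|_{Z([0,T])}\le\varepsilon.
\]
The function $w=\Pi_Kw$ solves $(\partial_t-\cL)w=F$ with $F=\Pi_K\partial_x(v(w+r))$ and $w(0)=\Pi_K(\phi'-\phi)$. We check \eqref{eq:hyp}, with a constant multiple of $A$ in place of $A$.

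The first bound is immediate from \eqref{eq:dual}. For the second, \eqref{eq:pair} gives
\[
(F_I\,|\,w_I)=c_0\int_\Gamma\xi_3\,\tilde v_I\,\tilde w_I\,\tilde w_I+c_0\int_\Gamma\xi_3\,\tilde v_I\,\tilde r_I\,\tilde w_I .
\]
Both integrals converge absolutely by \eqref{eq:tri}, since $J^\theta w_I\in Z^b$. In the first, symmetry allows us to replace $\xi_3$ by $\frac12(\xi_2+\xi_3)=-\frac12\xi_1$. In the second, $|\xi_3|\le K\le|\xi_2|$. Applying \eqref{eq:tri} with the indices permuted, we find
\[
|(F_I\,|\,w_I)|\lesssim\|J^\theta v\|_{Z(I)}\|w\|_{Z(I)}^2+\|v\|_{Z(I)}\|J^\theta r\|_{Z(I)}\|w\|_{Z(I)}\lesssim A(\|w\|_{Z(I)}+\varepsilon)^2.
\]
Lemma \ref{lem:gron} now gives \eqref{eq:diff}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quasiP}}

\emph{Existence.} Let $u_K$ be the solutions from Proposition \ref{prop:apriori}. By \eqref{eq:apriori} with $m=\jb\xi^s$ and by \eqref{eq:diff}, they converge in $C([0,T];L^2)$ as $K\to\infty$. Call the limit $u$. Then $\widehat{u_K^2}\to\widehat{u^2}$ uniformly, so $u$ solves \eqref{eq:KP}. By Fatou's lemma, $u$ satisfies \eqref{eq:apriori}.

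Let $s'\ge s$ and $\phi\in H^{s',0}$. Taking $R=1$ in \eqref{eq:apriori} gives the bound in (ii). For general $R$, we get
\begin{equation}\label{eq:tail}
\sup_{[0,T]}\|(1-\Pi_R)u(t)\|_{H^{s',0}}\le C_{s'}\|m_{s',R}(D)\phi\|_{L^2}.
\end{equation}
The right-hand side tends to $0$ as $R\to\infty$, by dominated convergence. Since $\Pi_Ru\in C([0,T];H^{s',0})$, the same is true of $u$.

\emph{Uniqueness.} Uniqueness in (i) is \eqref{eq:diff} with $K=K'=\infty$. Next, let $u'\in C([0,T];H^{\infty,0})$ be a solution. Apply \eqref{eq:lin} to $J^su'$, and use \eqref{eq:sup} and Lemma \ref{lem:crude} with $k=s+2$. As $\jb\xi^{-3/4}\in L^2(\R)$, we find $\|J^su'\|_{Z([0,T])}<\infty$. So (iii) follows from (i) and (ii).

\emph{Continuity of the data-to-solution mapping.} Let $\phi,\phi'\in H^{s',0}$ have $H^{s,0}$ norms at most $B$, and let $u,u'$ be the corresponding solutions. Use \eqref{eq:diff} for $\Pi_R(u-u')$ and \eqref{eq:tail} for the rest. Since $m_{s',R}\le\jb\xi^{s'}$, this gives
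\[
\sup_{[0,T]}\|u(t)-u'(t)\|_{H^{s',0}}\le C(B,s')R^{s'}\|\phi-\phi'\|_{H^{s',0}}+2C_{s'}\|m_{s',R}(D)\phi\|_{L^2}.
\]
Let first $\phi'\to\phi$ and then $R\to\infty$. \qed

\section{Semilinear well-posedness}\label{sec:semi}

In this section $\frac52<\alpha<4$ and $\theta=0$, so that $Z^b=X^{0,b}$. Let $X_T^{s,b}$ be the space of restrictions of elements of $X^{s,b}$ to $[-T,T]$, with the quotient norm. We prove the following form of Theorem \ref{thm:semi}.

\begin{theorem}\label{thm:semiP}
Let $s>\frac54-\frac\alpha2$. There is $b_1>\frac12$ such that for each $B>0$ the following holds with some $T=T(B)>0$. For every complex-valued $\phi$ with $\|\phi\|_{H^{s,0}}<B$, equation \eqref{eq:KP} has a unique solution $u\in X_T^{s,b_1}\subset C([-T,T];H^{s,0})$, and the map $\phi\mapsto u$ is analytic.
\end{theorem}

\subsection{Properties of $X^{s,b}$ spaces}
The following facts concern only Sobolev spaces in the time variable, and they hold for any real dispersion relation. For (a), see \cite[Lemma 2.1]{GTV} and \cite[Section 2.6]{Tao}. Part (b) is the boundedness of multiplication by $\mathbf 1_I$ on $H^b(\R)$ \cite{Str}.

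\begin{lemma}\label{lem:Xsb}
Let $s\in\R$, $0<b<\frac12<b_1<1-b$, and $0<T\le1$.
\begin{enumerate}
\item[(a)] The space $X_T^{s,b_1}$ embeds in $C([-T,T];H^{s,0})$, and
\[
\Big\|U(t)\phi+\int_0^tU(t-t')F(t')\,dt'\Big\|_{X_T^{s,b_1}}\lesssim\|\phi\|_{H^{s,0}}+T^{1-b-b_1}\|F\|_{X^{s,-b}}.
\]
The constants are independent of $T$.
\item[(b)] For every interval $I$, we have $\|u_I\|_{X^{s,b}}\lesssim\|u\|_{X^{s,b}}$.
\end{enumerate}
\end{lemma}

\subsection{Bilinear estimate}

\begin{proposition}\label{prop:bilX}
Let $s>\frac54-\frac\alpha2$ and $s_0=\min(s,0)$. There is $b\in(0,\frac12)$, depending only on $\alpha$ and $s_0$, such that
\begin{equation}\label{eq:bilX}
\|\partial_x(uv)\|_{X^{s,-b}}\lesssim\|u\|_{X^{s,b}}\|v\|_{X^{s_0,b}}+\|u\|_{X^{s_0,b}}\|v\|_{X^{s,b}}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\alpha>\frac52$, Proposition \ref{prop:key} applies with $\theta=0$ and with $s_0$ in place of $s$. If $s\le0$, then $s>-1$, so $z\jb z^s$ increases for $z\ge0$. On $\Gamma$ we therefore have
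\[
|\xi_3|\jb{\xi_3}^s\jb{\xi_1}^{-s}\jb{\xi_2}^{-s}\le\xi_*\jb{\xi_*}^{-s}.
\]
If $s\ge0$, then $|\xi_3|\jb{\xi_3}^s\lesssim\xi_*(\jb{\xi_1}^s+\jb{\xi_2}^s)$. In both cases, \eqref{eq:bilX} follows from \eqref{eq:key} by duality.
\end{proof}

For $s<0$, the estimate also defines $\partial_x(uv)$, by density.

\subsection{Proofs of Theorem \ref{thm:semiP} and Corollary \ref{cor:global}}
Take $b$ from Proposition \ref{prop:bilX}, and fix $b_1\in(\frac12,1-b)$. Let $\kappa=1-b-b_1>0$ and
\[
\mathcal B(u,v)(t)=\frac12\int_0^tU(t-t')\partial_x(uv)(t')\,dt'.
\]
By Lemma \ref{lem:Xsb}(a) and \eqref{eq:bilX},
\begin{equation}\label{eq:contr}
\|\mathcal B(u,v)\|_{X_T^{s,b_1}}\lesssim T^\kappa\big(\|u\|_{X_T^{s,b_1}}\|v\|_{X_T^{s_0,b_1}}+\|u\|_{X_T^{s_0,b_1}}\|v\|_{X_T^{s,b_1}}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:semiP}]
If $T^\kappa B$ is small, then $u\mapsto U(t)\phi+\mathcal B(u,u)$ is a contraction on a ball of radius $CB$ in $X_T^{s,b_1}$. The Picard iterates are polynomials in $\phi$ and converge uniformly for $\|\phi\|_{H^{s,0}}<B$. Their limit is therefore analytic in $\phi$. By \eqref{eq:contr}, two solutions in $X_T^{s,b_1}$ that agree at one time agree on a neighborhood whose length depends only on their norms. Repeating this gives uniqueness on $[-T,T]$.
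\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Now $s_0=0$, and $\phi$ is real-valued, as are the Picard iterates. Let $T$ be small in terms of $\|\phi\|_{L^2}$ and $s$. Then the iterates converge in $X_T^{0,b_1}$, and by \eqref{eq:contr} their $X_T^{s,b_1}$ norms are at most $C\|\phi\|_{H^{s,0}}$. Hence the solution lies in $X_T^{s,b_1}$, and
\begin{equation}\label{eq:persist}
\sup_{|t|\le T}\|u(t)\|_{H^{s,0}}\lesssim\|\phi\|_{H^{s,0}}.
\end{equation}

For $I\subset[-T,T]$, Lemma \ref{lem:Xsb}(b) gives $u_I\in X^{0,b}$. So $(\partial_x(u_I^2)\,|\,u_I)$ converges absolutely, by \eqref{eq:key} with $s=\theta=0$. It vanishes by symmetrization, as in \eqref{eq:sym} with $q(\xi)=\xi$. By \eqref{eq:energy}, the $L^2$ norm is conserved.

We can thus iterate \eqref{eq:persist} with a fixed time step. The solution is global, and on each bounded time interval its $H^{s,0}$ norm is bounded in terms of $\|\phi\|_{H^{s,0}}$. Uniqueness and continuous dependence on such an interval follow from finitely many applications of Theorem \ref{thm:semiP}.
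\end{proof}

\end{document}
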